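# Locking states of non-convex chains: a short proof by stress duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braides, Causin, Solci and Truskinovsky determined the locking states of a non-convex chain with a quadratic long-range penalty in two cases. They are $0$ and the fractions $1/N$ for a truncated convex potential with an exponential kernel. They are the fractions $n/M$ for a double well with a kernel concentrated at distance $M$. We give short, self-contained proofs of both results by using stresses instead of displacements. In the exponential case, the key inequality comes from deleting and duplicating the largest entry of a minimizer. In the concentrated case, it says that a minimum of affine functions is concave.

## 1. Setting and results

Let $f:\mathbb R\to[0,\infty)$ be continuous, and convex on each of $(-\infty,z^*]$ and $[z^*,\infty)$. Let $m_n\ge0$ with $\sum n^3m_n<\infty$, and put
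$$h(x)=f(x)+2m_1x^2,\qquad a=2\sum_{n\ge1}n^2m_n .$$
We assume that $h(x)/|x|\to\infty$ as $|x|\to\infty$. This is automatic if $m_1>0$, and it is weaker than the growth conditions of [1].

A chain $u_0,\dots,u_k$ with strains $e_i=u_i-u_{i-1}$ has energy
$$E_k(e)=\sum_{i=1}^k f(e_i)+J_k(e),$$
where
$$J_k(e)=\sum_{i,j=0}^k m_{|i-j|}(u_i-u_j)^2=2\sum_{I\subset[1,k]}m_{|I|}\Big(\sum_{i\in I}e_i\Big)^2 .$$
Throughout, $I$ runs over intervals of integers.

A *marking* of $e$ is a set $B$ of indices such that $e_i\ge z^*$ on $B$ and $e_i\le z^*$ off $B$. Define
$$Q(z)=\liminf_{k\to\infty}\frac1k\inf\Big\{E_k(e):\sum e_i=kz\Big\}.$$
For rational $\theta\in[0,1]$, define $Q(\theta,z)$ in the same way, using only chains that have a marking with $|B|=\theta k$. For irrational $\theta$, take the lower limit over rationals tending to $\theta$. Clearly $Q(\theta,z)\ge Q(z)$.

These are the functions $\widehat Q_{\mathbf m}f(z)$ and $\widehat Q_{\mathbf m}f(\theta,z)$ of [1]. There the first is written as a limit and the second is extended by continuity. Using lower limits lets us avoid quoting those facts.

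Put
$$\Theta(z)=\{\theta:Q(\theta,z)=Q(z)\},\qquad \theta(z)=\min\Theta(z).$$
A value $\theta$ is a **locking state** if $\{z:\theta\in\Theta(z)\}$ contains a nonempty open interval. In [1], $\Theta$ is defined through the lower semicontinuous envelope in $\theta$. This gives the same sets here, because all our lower bounds are continuous in $\theta$.

The two main results of [1] are the following. We use the numbering of the arXiv version.

**Theorem A** ([1, Theorem 5.23], with the shape of the staircase). *Let $m_n=e^{-\sigma n}$ with $\sigma>0$. Let $f(x)=\tilde f(\min\{x,z^*\})$, where $z^*>0$ and $\tilde f:\mathbb R\to[0,\infty)$ is strictly convex with $\tilde f(0)=0$. Then the set of locking states is*
$$\{0\}\cup\{1/N:N\ge1\}.$$
*More precisely, $\Theta(z)=\{\theta(z)\}$ for every $z$, and there are numbers $\infty=r_1>l_1>r_2>l_2>\cdots$, with limit $z_c\ge0$, such that:*

1. *for $z\le z_c$, $\theta(z)=0$ and $Q(z)=f(z)+az^2$;*
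2. *for $l_N\le z\le r_N$, $\theta(z)=1/N$, and $Q(z)$ is the energy per bond of an $N$-periodic chain with one marked bond per period;*
3. *on $[r_{N+1},l_N]$, both $Q(z)$ and $\theta(z)$ are affine.*

For the second theorem, let $M\ge2$, $m_M>0$, and $m_n=0$ for $n\notin\{1,M\}$. Put $c=2m_MM^2$, $\theta_n=n/M$, and
$$P_n(z)=cz^2+\min\big\{(1-\theta_n)h(x)+\theta_nh(y):\ x\le z^*\le y,\ (1-\theta_n)x+\theta_ny=z\big\}.$$

**Theorem B** ([1, Theorem 4.1]). *There are numbers $-\infty=l_0<r_0\le l_1\le r_1\le\dots\le l_M<r_M=\infty$ such that:*

1. *on $(l_n,r_n)$, $Q=P_n$ and $\theta(z)=\theta_n$, and an $M$-periodic chain is optimal;*
2. *on $[r_n,l_{n+1}]$, both $Q(z)$ and $\theta(z)$ are affine;*
3. *$Q$ is the convex envelope of $\min_nQ(\theta_n,\cdot)$.*

*All these intervals have positive length, and the locking states are exactly $\theta_0,\dots,\theta_M$, provided that:*

- (N1) *$h$ is not convex;*
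- (N2) *both branches of $h$ are strictly convex (automatic if $m_1>0$);*
- (N3) *$h$ is differentiable at one or both of the points where the common tangent touches its two branches.*

In [1, Theorem 4.1] the list of locking states is stated without such conditions. Section 5 shows that it can fail if any one of them is dropped. Continuity of $f$ at $z^*$ is implicit in [1], where $P_n$ is defined by a minimum.

### Previous proofs

The case $M=2$ goes back to [2, 3]. The truncated quadratic case of Theorem A was solved by explicit computation by Novak and Truskinovsky [4, 5]. The only proofs of the general theorems that I know are those of [1]. The later paper [6] quotes Theorem B from [1] as a non-trivial result.

The proof of Theorem A in [1] has these stages:

- modification of boundary values (Lemma 3.3 and Appendix A);
- asymptotic equivalence with a two-field model (Theorems 5.1 and 5.6);
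- reduction to two-field cell problems (Propositions 5.5 and 5.14);
- symmetry of cell minimizers, gluing of half-cells of equal parity, and removal of the parity restriction (5.19–5.21);
- a five-step analysis of the envelope of the cell energies.

The proof of Theorem B in [1] uses boundary modification, a homogenization formula (Proposition 2.16), the solvability of a linear system within a box (Lemma 4.3), and a regrouping argument (Lemma 4.4).

### What is new

The contribution is the proofs, together with the non-degeneracy conditions in Theorem B.

For Theorem A, one completion of the square replaces the first three stages above and gives a scalar cell problem. One lemma on that problem, with no symmetry or parity argument, replaces the fourth. The staircase is then read off from the zeros of an ordered family of increasing functions. For Theorem B, the two-sided inequality (11) replaces the linear system and the regrouping.

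We use no result of [1], no $\Gamma$-convergence and no cut-off argument.

Several ingredients are classical. Stress fields that vanish on cracks are standard in fracture mechanics, for example in [7]. So is computing a staircase in the conjugate variable, as in [8]. The tridiagonal inverse of an exponential matrix also appears in [1]. Averaging over windows of $M$ bonds is taken from [1, 2]; see also [9].

Besides elementary properties of convex conjugates and subgradients, we use two standard facts.

**(F1)** Suppose $F(p,s)$ is jointly convex, differentiable in $p\in\mathbb R$, and minimized over $s$ at $s(p)$. Then $\min_sF(p,s)$ is convex and $C^1$, with derivative $\partial_pF(p,s(p))$. Indeed, it is a convex function touched from above at each point by a differentiable one. It is strictly convex if $F$ is.

**(F2)** If differentiable convex functions on an open interval converge pointwise to a differentiable function, then their derivatives converge locally uniformly [10, Theorem 25.7].

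## 2. Reading off the phases at a given stress

Call *nodes* the points of $\{0\}\cup\{1/N:N\ge1\}$ in case A, and the points $\theta_n$ in case B. Let $\Gamma(\theta,p)$ be defined for $\theta\in[0,1]$ and $p$ in an open interval. Assume it is differentiable in $p$, continuous in $\theta$, and affine in $\theta$ between consecutive nodes.

Put $\gamma(p)=\max_\theta\Gamma(\theta,p)$, and call the maximizers *active at $p$*.

**Lemma 1.** *Suppose that the following hold for every $p$.*

**(L)** *Every chain $e$ with marking $B$ satisfies*
$$E_k(e)-p\sum e_i\ \ge\ -k\,\Gamma(|B|/k,p)-C_p(1+\|e\|_\infty).$$

**(U)** *For each node $\theta$ active at $p$, some periodic marked chain has marked fraction $\theta$, mean strain $w=\partial_p\Gamma(\theta,p)$, and energy per bond $pw-\gamma(p)$.*

*If the set $S=\{\theta\text{ active at }p:\partial_p\Gamma(\theta,p)=z\}$ is nonempty, then*
$$Q(z)=pz-\gamma(p),\qquad \Theta(z)=S.$$

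*Proof.* Since $h$ is superlinear, chains of energy $O(k)$ have $\|e\|_\infty=o(k)$. So (L) gives, for all $\theta$ and $q$,
$$Q(\theta,z)\ge qz-\Gamma(\theta,q),\qquad Q(z)\ge qz-\gamma(q).\tag{1}$$

Let $\theta\in S$. We claim that $Q(\theta,z)\le pz-\gamma(p)$. For a node, this is (U). Otherwise both neighbouring nodes are active.

If $\theta$ is rational, join long pieces of their two periodic chains in the proportion that gives the fraction $\theta$. The mean strain is then $z$. The junction costs $O(\sum n^3m_n)=O(1)$, which proves the claim.

If $\theta$ is irrational, do this for a nearby rational $\theta'$. Restore the mean strain $z$ by raising all marked strains, or lowering all unmarked ones, by $O(|\theta-\theta'|)$. The marking remains valid, and the change in energy per bond tends to zero as $\theta'\to\theta$. The claim follows.

With (1), this gives $Q(z)=pz-\gamma(p)$ and $S\subset\Theta(z)$. Conversely, if $\theta\in\Theta(z)$, then for all $q$,
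$$qz-\Gamma(\theta,q)\le pz-\gamma(p)\le pz-\Gamma(\theta,p).$$
Taking $q=p$ shows that $\theta$ is active. The left side is maximal at $q=p$, so $z=\partial_p\Gamma(\theta,p)$. ∎

## 3. Proof of Theorem A

Write $\Delta s_i=s_{i+1}-2s_i+s_{i-1}$, and put
$$\rho=e^{-\sigma},\qquad \eta=f(z^*)>0,\qquad \alpha=\frac{(1-\rho)^3}{4\rho(1+\rho)}=\frac1{2a},\qquad \beta=\frac{1-\rho}{4(1+\rho)}.$$

Let
$$\phi(s)=\max_{0\le y\le z^*}\big(sy-f(y)\big).$$
This function is convex, nonnegative, and zero for $s\le0$. By strict convexity the maximizer is unique, so $\phi$ is $C^1$ and the maximizer is $\phi'(s)$. Hence
$$f(y)-sy+\phi(s)\ge0\quad\text{for } s\ge0,\ y\le z^*,\qquad\text{with equality at }y=\phi'(s).\tag{2}$$
For $y<0$ the inequality holds because each term is nonnegative.

### Step 1. The cell problem

Put $W(s)=\phi(s)+\frac\alpha2(p-s)^2$ and
$$D_N(p)=\min_{s_0=s_N=0}\ \sum_{i=1}^N\Big[W(s_i)+\frac\beta2(s_i-s_{i-1})^2\Big],\qquad \gamma_N=\frac{D_N-\eta}{N}.$$
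The sum is coercive and strictly convex in $(p,s_1,\dots,s_{N-1})$. So the minimizer is unique, and by (F1) the function
$$z_N(p):=\gamma_N'(p)=\alpha\Big(p-\frac1N\sum_{i=1}^Ns_i\Big)\tag{3}$$
is continuous and strictly increasing.

Now let $p>0$. The minimizer satisfies
$$\beta\,\Delta s_i=W'(s_i)\qquad(0<i<N).\tag{4}$$
The function $W'$ is strictly increasing, negative on $(-\infty,0]$ and positive on $(p,\infty)$. Applying (4) at a smallest and at a largest interior entry gives $0<s_i\le p$ for $0<i<N$.

**Lemma 2.** *For $p>0$,*
$$D_{N-1}+D_{N+1}<2D_N\quad(N\ge2),\qquad z_{N+1}<z_N\quad(N\ge1).$$

*Proof.* Let $s$ and $t$ be the minimizers for $N$ and $N+1$. Let $s_j$ be a largest entry of $s$, and duplicate it:
$$\hat s=(s_0,\dots,s_j,s_j,\dots,s_N).$$
We first show that
$$t_i>\hat s_i\qquad(1\le i\le N).\tag{5}$$
The difference $d_i=t_i-s_i$ has $d_0=0$ and $d_N>0$. By (4), $\Delta d_i$ has the sign of $d_i$ for $0<i<N$. By induction, $d$ is nonincreasing if $d_1\le0$ and increasing if $d_1>0$. Only the second case is possible, so $t_i>s_i$ for $1\le i\le N$. Reading both sequences backwards gives $t_i>s_{i-1}$ for the same $i$. This proves (5).

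Summing (5) gives $\sum t_i>\sum s_i+s_j\ge\frac{N+1}N\sum s_i$. By (3), $z_{N+1}<z_N$.

The sequence $\hat s$ costs $D_N+W(s_j)$, and it differs from the minimizer $t$. Hence
$$D_{N+1}<D_N+W(s_j).$$
For $N\ge2$ the entry $s_j$ is interior. Deleting it lowers the cost by
$$W(s_j)+\beta(s_j-s_{j-1})(s_j-s_{j+1})\ge W(s_j).$$
Hence $D_{N-1}\le D_N-W(s_j)$. Add the two inequalities. ∎

We also need the infinite cell. Let $\tau\in(0,p]$ minimize $W$, and put $\gamma_\infty(p)=W(\tau)\ge0$. By (F1),
$$z_\infty(p):=\gamma_\infty'(p)=\alpha(p-\tau)=\phi'(\tau).$$
Testing $D_N$ with $(0,\tau,\dots,\tau,0)$ gives
$$0\le D_N-N\gamma_\infty\le(\alpha/2+\beta)p^2.\tag{6}$$
In particular, $\gamma_N\to\gamma_\infty$.

Set $\Gamma(1/N,p)=\gamma_N(p)$ and $\Gamma(0,p)=\gamma_\infty(p)$, and interpolate affinely. Then $\Gamma$ is continuous in $\theta$. Its slope on $[\frac1{N+1},\frac1N]$ is
$$\mu_N(p)=(N+1)D_N-ND_{N+1}-\eta .$$
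Lemma 2 says exactly that
$$\mu_N-\mu_{N-1}=N(2D_N-D_{N-1}-D_{N+1})>0,\qquad \mu_N'=N(N+1)(z_N-z_{N+1})>0.\tag{7}$$
By the first inequality, $\Gamma$ is concave in $\theta$.

### Step 2. Completing the square

We have $J_k(e)=\frac12\sum K^k_{ij}e_ie_j$, where $K^k_{ij}$ is the sum of $4\rho^{|I|}$ over the intervals $I\subset[1,k]$ that contain $i$ and $j$. Allowing all intervals of $\mathbb Z$ gives instead
$$K_{ij}=\frac{4\rho^{\,1+|i-j|}}{(1-\rho)^2}.$$
Direct substitution shows that $K(\alpha-\beta\Delta)$ is the identity on bounded sequences.

At most $2n$ intervals of length $n$ meet both $[1,k]$ and its complement. Therefore
$$\sum_{i=1}^k\sum_{j\in\mathbb Z}|K_{ij}-K^k_{ij}|\le8\sum_n n^3\rho^n .$$
Expanding $J_k$ around a bounded sequence $x=(x_i)_{i\in\mathbb Z}$ thus gives
$$J_k(e)=J_k(e-x)+\sum_{i=1}^k(Kx)_i\Big(e_i-\frac{x_i}2\Big)+O(1+\|e\|_\infty).\tag{8}$$
The constant depends only on $\rho$ and on a bound for $x$.

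Given any $s:\mathbb Z\to[0,p]$, choose
$$x=\alpha(p-s)+\beta\Delta s,$$
so that $Kx=p-s$. One summation by parts turns (8) into
$$\begin{aligned}E_k(e)-p\sum_{i=1}^k e_i={}&J_k(e-x)+\sum_{i=1}^k\big[f(e_i)-s_ie_i+\phi(s_i)\big]\\&-\sum_{i=1}^k\Big[W(s_i)+\frac\beta2(s_i-s_{i-1})^2\Big]+O(1+\|e\|_\infty).\end{aligned}\tag{9}$$
Here the constant depends only on $\rho$ and $p$.

*Proof of (L).* If $B$ is empty, take $s\equiv\tau$ in (9), and use (2) and $J_k\ge0$.

Otherwise extend $B$ with period $k$. The gaps $N_1,\dots,N_{|B|}$ between consecutive marks in one period add up to $k$. Let $s$ vanish at the marks and equal the cell minimizer on each gap. The first bracket in (9) equals $\eta$ on $B$ and is nonnegative off $B$. So, up to the error term, the right side of (9) is at least
$$-\sum_j(D_{N_j}-\eta)=-\sum_jN_j\,\Gamma(1/N_j,p)\ge-k\,\Gamma(|B|/k,p),$$
by concavity.

*Proof of (U).* For the node $0$, take $s\equiv\tau$ and $e=x\equiv\phi'(\tau)$, with no marks. Then (2) and (9) give the required energy.

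Now let $1/N$ be active, and let $s$ be the periodic extension of the minimizer for $N$. By (3), $x$ has mean $z_N(p)$. By (4), $x_i=\phi'(s_i)\le z^*$ for $i\notin N\mathbb Z$. Also
$$x_0=\alpha p+\beta(s_{-1}+s_1)>0.$$
For $e=x$ and $k$ a multiple of $N$, (2) and (9) give
$$E_k(x)-p\sum x_i=\frac kN\big(f(x_0)-D_N\big)+O(1).$$
By (L), applied with any marking of $x$, the left side is at least
$$-k\gamma(p)-O(1)=\frac kN(\eta-D_N)-O(1).$$
Hence $f(x_0)\ge\eta$. Since $f<\eta$ on $[0,z^*)$, we get $x_0\ge z^*$ and $f(x_0)=\eta$. So $N\mathbb Z$ is a marking of $x$, and (U) holds.

### Step 3. The staircase

We have $D_N(0)=0$, so $\mu_N(0)=-\eta<0$. Testing $D_2$ with $(0,1,0)$ gives
$$\mu_N\ge\mu_1\ge W(0)-W(1)-\beta-\eta\to\infty\qquad(p\to\infty).$$
By (7), each $\mu_N$ therefore has a unique positive zero $p_N$, and $p_1>p_2>\cdots$. Put $p_0=\infty$ and $p_\infty=\lim p_N$. The signs of the slopes $\mu_N$ determine the active values.

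| Stress | Active values of $\theta$ |
|---|---|
| $p_N<p<p_{N-1}$ | $\{1/N\}$ |
| $p=p_N$ | $[\frac1{N+1},\frac1N]$ |
| $0<p\le p_\infty$ | $\{0\}$ |

Since $\gamma_N(p_N)\ge\gamma_\infty(p_N)$, (6) gives $(\alpha/2+\beta)p_N^2\ge\eta$. Thus $p_\infty>0$. Put
$$l_N=z_N(p_N),\qquad r_N=z_N(p_{N-1}),\qquad z_c=z_\infty(p_\infty).$$
Here $r_1=\infty$, because $z_1(p)=\alpha p$. Lemma 2 and the strict monotonicity of $z_N$ give $r_{N+1}<l_N<r_N$. By (F2), $l_N\to z_c$.

Apply Lemma 1 to each row of the table.

- The first row gives $\Theta(z)=\{1/N\}$ on $(l_N,r_N)$. The optimal chain is the periodic one from (U).
- The second row shows that on $[r_{N+1},l_N]$ the function $Q$ is affine with slope $p_N$. There $\Theta(z)$ is a single point, which moves affinely from $\frac1{N+1}$ to $\frac1N$.
- The third row gives $\Theta(z)=\{0\}$ for $0<z\le z_c$. All these $z$ occur, since $z_\infty$ is continuous and $0\le z_\infty(p)\le\alpha p$. The optimal strain is constant, so $Q(z)=f(z)+az^2$.

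Finally let $z\le0$. Choose a supporting line $\ell$ of $\tilde f$ at $z$ with nonpositive slope. Then $\ell\le0$ on $[0,\infty)$. So $f(e_i)\ge\ell(e_i)$ off $B$, and $f(e_i)\ge\ell(e_i)+\eta$ on $B$. Sum these inequalities and use (8) with $x\equiv z$, for which $Kx=2az$. For chains of mean strain $z$ we obtain
$$E_k(e)\ge k\big(f(z)+az^2\big)+\eta|B|-O(1+\|e\|_\infty).$$
The constant chain has energy per bond $f(z)+az^2$. Hence $Q(z)=Q(0,z)=f(z)+az^2$ and $\Theta(z)=\{0\}$.

Thus every node is optimal on an interval of positive length, and every other $\theta$ is optimal at exactly one $z$. This proves Theorem A. ∎

**Remark.** At $p=p_N$, build $s$ from cells of lengths $N$ and $N+1$ in any order. Cell minimizers are symmetric by uniqueness. So the strain $x_i$ between two unequal cells is the average of the marked strains of the two periodic chains, and is at least $z^*$. By (9), the chain $x$ is optimal for its mean strain. This includes the quasiperiodic arrangements of [1, §5.4.2].

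## 4. Proof of Theorem B

Put
$$\phi_0(s)=\max_{x\le z^*}\big(sx-h(x)\big),\qquad \phi_1(s)=\max_{y\ge z^*}\big(sy-h(y)\big),\qquad \delta=\phi_1-\phi_0 .$$
Subtracting $sz^*$ from both maxima shows that $\delta$ is nondecreasing and that $\delta(s)\to\pm\infty$ as $s\to\pm\infty$.

For $p\in\mathbb R$, define
$$\gamma_n(p)=\min_s\Big\{\phi_0(s)+\theta_n\delta(s)+\frac{(p-s)^2}{4c}\Big\},$$
and let $s_n=s_n(p)$ be the unique minimizer. Let $\Gamma$ interpolate the values $\Gamma(\theta_n,p)=\gamma_n(p)$ affinely. By (F1) and the first-order condition,
$$z_n(p):=\gamma_n'(p)=\frac{p-s_n}{2c}=(1-\theta_n)x+\theta_ny,$$
where $x$ and $y$ are suitable maximizers in $\phi_0(s_n)$ and $\phi_1(s_n)$. If $s_n$ is bounded above, then so are $x$, $y$ and $p$, and likewise below. Hence $s_n\to\pm\infty$ as $p\to\pm\infty$. It follows that $z_0(-\infty)=-\infty$ and $z_M(+\infty)=+\infty$.

**Two inequalities.** Take $M$ strains with mean $w$, of which $n$ are marked. The definitions of $\phi_0$ and $\phi_1$, together with $cw^2\ge(p-s_n)w-(p-s_n)^2/(4c)$, give
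$$\frac1M\sum h(e_i)+cw^2-pw\ge-\gamma_n(p).\tag{10}$$
Equality holds for $n$ copies of $y$ and $M-n$ copies of $x$.

Let $\mu_n=M(\gamma_{n+1}-\gamma_n)$ be the slope of $\Gamma$ on $[\theta_n,\theta_{n+1}]$. Testing each of two consecutive minima with the minimizer of the other gives
$$\delta(s_{n+1})\le\mu_n\le\delta(s_n),\qquad\text{with both inequalities strict unless }s_n=s_{n+1}.\tag{11}$$
Hence $\mu_{n+1}\le\mu_n$, so $\Gamma$ is concave in $\theta$. Since $\delta$ is nondecreasing, (11) also gives $s_{n+1}\le s_n$. So $z_n\le z_{n+1}$, and $\mu_n$ is nondecreasing in $p$. Finally, (11) shows that $\mu_n\to\pm\infty$ as $p\to\pm\infty$.

**Conditions (U) and (L).** Repeating the equality case of (10) periodically proves (U). That case also shows that
$$P_n(z_n(p))=pz_n(p)-\gamma_n(p).$$

For (L), sum (10) over the $k$ cyclic windows of $M$ consecutive bonds. For the $M-1$ windows that wrap around, omit the term $cw^2$. Since $h\ge0$, inequality (10) remains true for them up to $O(1+\|e\|_\infty)$. The left sides then add up to $E_k(e)-p\sum e_i$. The marked fractions of the windows have mean $|B|/k$, so concavity gives (L).

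**The staircase.** Let $p_n$ be the largest zero of $\mu_n$, so that $p_0\le\dots\le p_{M-1}$. Put $p_{-1}=-\infty$, $p_M=\infty$, and
$$l_n=z_n(p_{n-1}),\qquad r_n=z_n(p_n).$$
These numbers are ordered as claimed.

For $p_{n-1}<p<p_n$, the smallest active value is $\theta_n$. Lemma 1 gives assertion 1.

At $p=p_n$, the whole interval $[\theta_n,\theta_{n+1}]$ is active. If $r_n<l_{n+1}$, then $s_n\ne s_{n+1}$, and by (11) nothing else is active. Lemma 1 gives assertion 2.

Every $z$ has now been covered, so (1) gives $Q(z)=\max_p(pz-\gamma(p))$. Thus $Q$ is convex. It lies below $\min_nQ(\theta_n,\cdot)$, equals this minimum for $l_n\le z\le r_n$, and is affine in between. This proves assertion 3.

**The locking states.** Assume (N1)–(N3). By (N2), $\phi_0$ and $\phi_1$ are $C^1$, with $\phi_0'\le z^*\le\phi_1'$. By (N1), no line supports both branches at $z^*$. Hence $\delta'>0$. The zero $s^\circ$ of $\delta$ is the slope of the common tangent, whose contact points are $\phi_0'(s^\circ)<z^*<\phi_1'(s^\circ)$.

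The identity
$$\frac{p-s_n}{2c}=z_n=(1-\theta_n)\phi_0'(s_n)+\theta_n\phi_1'(s_n)\tag{12}$$
now excludes $s_n=s_{n+1}$. So $z_n<z_{n+1}$, and $\mu_n$ is strictly increasing in $p$ and strictly decreasing in $n$. In particular $r_n<l_{n+1}$. A value $\theta\in(\theta_n,\theta_{n+1})$ is active only at $p_n$, so it is optimal at only one $z$.

It remains to show that $l_n<r_n$ for $0<n<M$. The strict form of (11) gives
$$s_n(p_{n-1})<s^\circ<s_n(p_n).$$
If $l_n=r_n$, then by (12) both nondecreasing functions $\phi_0'$ and $\phi_1'$ are constant near $s^\circ$. Then $h$ has a corner at both contact points, contrary to (N3). ∎

## 5. None of (N1)–(N3) can be dropped

Without any of the three conditions, Section 4 and Lemma 1 still give
$$\{z:\theta\in\Theta(z)\}=\{\partial_p\Gamma(\theta,p):\theta\text{ is active at }p\}.$$
This determines the locking states in every case.

Take $z^*=0$, $M=2$, $m_1=0$ and $m_2=1/8$, so that $c=1$. Each function below satisfies the hypotheses of [1, §4] and violates exactly one of the conditions.

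- **(N1) fails:** $f(x)=x^2$. The value $1/2$ is active only at $p=0$, so it is not a locking state.
- **(N2) fails:** $f(x)=1+\operatorname{dist}(|x|,[1,5])^2$. For $2<p<4$ we have $s_1=s_2=0$ and $\gamma_1=\gamma_2=p^2/4-1$. So every $\theta\in[1/2,1]$ is optimal for $1<z<2$, and is a locking state.
- **(N3) fails:** $f(x)=\big(1+\big||x|-1\big|\big)^2$. Here $\gamma_1=-1$ for $|p|\le2$, and $\gamma_2(p)=\gamma_0(-p)=p-2$ for $0\le p\le4$. So $1/2$ is active exactly for $|p|\le1$. It is optimal only at $z=0$, and is not a locking state.

## References

1. A. Braides, A. Causin, M. Solci, L. Truskinovsky, *Beyond the classical Cauchy–Born rule*, Arch. Ration. Mech. Anal. 247 (2023), article 107; arXiv:2210.06147.
2. A. Braides, M. S. Gelli, M. Sigalotti, *The passage from nonconvex discrete systems to variational problems in Sobolev spaces: the one-dimensional case*, Proc. Steklov Inst. Math. 236 (2002).
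3. S. Pagano, R. Paroni, *A simple model for phase transitions: from the discrete to the continuum problem*, Quart. Appl. Math. 61 (2003).
4. I. Novak, L. Truskinovsky, *Nonaffine response of skeletal muscles on the 'descending limb'*, Math. Mech. Solids 20 (2015).
5. I. Novak, L. Truskinovsky, *Segmentation in cohesive systems constrained by elastic environments*, Phil. Trans. R. Soc. A 375 (2017).
6. A. Braides, E. Voglino, M. Zanardini, *Microstructures and anti-phase boundaries in long-range lattice systems*, arXiv:2405.06542.
7. Z. Hashin, *Analysis of cracked laminates: a variational approach*, Mech. Mater. 4 (1985).
8. P. Bak, R. Bruinsma, *One-dimensional Ising model and the complete devil's staircase*, Phys. Rev. Lett. 49 (1982).
9. A. Braides, *A Game of Scales*, arXiv:2611.01142.
10. R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
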